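\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ul}{\underline}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{technical}{Technical lemma}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[The twistor space of generalized complex structures]
{A short proof of integrability for the twistor space of generalized
complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized complex structures compatible with the metric of an
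oriented Riemannian four-manifold $(M,g)$ form a bundle $\ZZ(M,g)$ with
four components, carrying a natural generalized almost complex structure
$\JJ$. Deschamps \cite{Des} proved that $\JJ$ is integrable on a given
component exactly when $g$ is, according to the component,
anti-self-dual and Ricci flat, self-dual and Ricci flat, or of constant
sectional curvature. We give a short, self-contained proof of this
theorem. It computes no Nijenhuis tensor and does not use the theorem of
Atiyah, Hitchin and Singer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Generalized complex geometry, due to Hitchin \cite{Hit} and Gualtieri
\cite{Gua}, treats complex and symplectic structures together as complex
structures on $TM\oplus T^\star M$. Integrability is then a condition on
the Courant bracket.

Twistor theory turns curvature conditions into integrability conditions.
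Its basic Riemannian result is due to Atiyah, Hitchin and Singer
\cite{AHS}: the bundle of positive orthogonal complex structures of an
oriented four-manifold has a natural almost complex structure, which is
integrable precisely when the metric is anti-self-dual. Deschamps
\cite{Des} brought the two subjects together by constructing a
generalized twistor space $(\ZZ(M,g),\JJ)$. His main result, Theorem
\ref{main} below, decides the integrability of $\JJ$ on each component.

The purpose of this article is to simplify the proof of that result. A
point of $\ZZ(M,g)$ is a pair of orthogonal complex structures on a
tangent space of $M$, and so gives two isotropic complex planes
$P_1,P_2$. These planes are parallel in every direction that occurs as
the vector part of an $i$-eigenvector of $\JJ$. It follows that all the
terms of the Courant bracket but one can be ignored, and the remaining
term says that $R(X,Y)$ must preserve $P_1$ and $P_2$ whenever
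$X,Y\in P_1+P_2$. The theorem is then read off from the position of the
two planes. For equal orientations they can span the whole complexified
tangent space, and for opposite orientations they always share a line.

Sections 2 and 3 fix the notation, state the theorem and compare our
argument with earlier ones. Section 4 contains the proof.

\section{Preliminaries}

\subsection{Generalized almost complex structures}
For a manifold $N$, the bundle $\T N=TN\oplus T^\star N$ carries the
pairing
\[
\langle X+\xi,Y+\eta\rangle=\tfrac12\big(\xi(Y)+\eta(X)\big).
\]
A \emph{generalized almost complex structure} is an orthogonal
endomorphism $\J$ of $\T N$ with $\J^2=-1$. Its $i$-eigenbundle
$L\subset\T N\otimes\C$ satisfies $L=L^\perp$. Here and below, tensors,
brackets and connections are extended complex multilinearly. An almost
complex structure $K$ on $N$ gives the example $K\oplus(-K^\star)$.

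\subsection{Integrability}
The Courant bracket is
\[
[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-\mathcal L_Y\xi
-\tfrac12 d\big(\eta(X)-\xi(Y)\big).
\]

\begin{definition}[\cite{Hit,Gua}]
The structure $\J$ is \emph{integrable} if the sections of $L$ are
closed under the Courant bracket.
\end{definition}

Since $L=L^\perp$, this means that $\langle[a,b],c\rangle=0$ for all
sections $a=X+\xi$, $b=Y+\eta$, $c=U+\zeta$ of $L$. For such sections we
have the standard formula
\begin{equation}\label{courant}
2\langle[a,b],c\rangle=\cyc\Big(X\cdot\eta(U)+\zeta([X,Y])\Big),
\end{equation}
the sum being over cyclic permutations of $(a,b,c)$. Indeed,
$\eta(X)=-\xi(Y)$ gives $[a,b]=[X,Y]+\mathcal L_X\eta-i_Yd\xi$, so the
left side equals
\[
\zeta([X,Y])+X\cdot\eta(U)+\eta([U,X])
-Y\cdot\xi(U)+U\cdot\xi(Y)+\xi([Y,U]),
\]
and $-\xi(U)=\zeta(X)$.

\subsection{Classical twistor spaces in dimension 4}\label{classical}
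From now on $(M,g)$ is a connected oriented Riemannian four-manifold,
with Levi-Civita connection $\nabla$ and curvature
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We identify bivectors with
skew endomorphisms. Then $\Lambda^2TM=\Lambda^+\oplus\Lambda^-$ is a sum
of two commuting ideals, each isomorphic to $\mathfrak{so}(3)$. The
orthogonal complex structures inducing the given (resp.\ opposite)
orientation form a bundle $Z^+$ (resp.\ $Z^-$) of spheres centred at the
origin of $\Lambda^+$ (resp.\ $\Lambda^-$). The $i$-eigenspace $P$ of such
a structure is a complex plane with $P=P^\perp$ for $g$.

We use two textbook facts about curvature \cite{Bes}. First, up to a
sign convention, $R$ acts on $\Lambda^+\oplus\Lambda^-$ by
\[
\begin{pmatrix}W^++\frac{s}{12}&B\\ B^\star&W^-+\frac{s}{12}\end{pmatrix},
\]
where $W^\pm$ are the trace-free halves of the Weyl tensor, $s$ is the
scalar curvature and $B$ is the trace-free Ricci tensor. The metric is
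\emph{anti-self-dual} if $W^+=0$ and \emph{self-dual} if $W^-=0$. Thus
\begin{equation}\label{asd}
R(X,Y)\in\Lambda^-\text{ for all }X,Y
\iff g\text{ is anti-self-dual and Ricci flat.}
\end{equation}
Second, if at each point all tangent planes have the same sectional
curvature $\lambda$, then $\lambda$ is constant (Schur) and
\begin{equation}\label{const}
R(X,Y)U=\lambda\big(g(Y,U)X-g(X,U)Y\big).
\end{equation}

\section{Generalized twistor spaces in dimension 4}

\subsection{Construction and connected components}
The metric $g$ induces a positive definite metric on $\T M$.

\begin{definition}[\cite{Des}]
The \emph{generalized twistor space} $\pi:\ZZ=\ZZ(M,g)\to M$ has as its
fibre over $m$ the endomorphisms $u$ of $\T_mM$ that satisfy $u^2=-1$
and are orthogonal both for this metric and for
$\langle\cdot,\cdot\rangle$.
\end{definition}

Such a $u$ commutes with the involution relating the two metrics, so it
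preserves the eigenspaces $C^\pm=\{X\pm gX\}$ of that involution.
Identifying $C^+$ and $C^-$ with $T_mM$, we may regard $u$ as an
arbitrary pair $(u_1,u_2)$ of orthogonal complex structures on $T_mM$.
Hence $\ZZ$ has four components, each with fibre $\Sp^2\times\Sp^2$:
\[
\ZZ^{\varepsilon\varepsilon'}=Z^\varepsilon\times_MZ^{\varepsilon'},
\qquad \varepsilon,\varepsilon'\in\{+,-\}.
\]
If $P_k$ denotes the $i$-eigenspace of $u_k$, then that of $u$ is
\begin{equation}\label{ell}
\ell_u=\{X+gX: X\in P_1\}\oplus\{X-gX: X\in P_2\}.
\end{equation}

\subsection{The generalized complex structure on $\ZZ(M,g)$}
The connection splits $T\ZZ=\HH\oplus\V$ into horizontal and vertical
parts. Dually, $T^\star\ZZ=\HH^\star\oplus\V^\star$, where $\HH^\star$
annihilates $\V$ and $\V^\star$ annihilates $\HH$. A vertical vector at
$u$ is an endomorphism $A$ of $\T_mM$ anticommuting with $u$, and the
standard complex structure of the fibre is $KA=uA$. At the point $u$,
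the structure $\JJ$ is defined to be
\[
u\ \text{ on }\ \HH\oplus\HH^\star\simeq\T_mM,
\qquad
K\oplus(-K^\star)\ \text{ on }\ \V\oplus\V^\star .
\]

\begin{theorem}[Deschamps \cite{Des}]\label{main}
Let $(M,g)$ be a connected oriented Riemannian four-manifold. Then:
\begin{enumerate}
\item[a)] $\JJ$ is integrable on $\ZZ^{++}$ if and only if $g$ is
anti-self-dual and Ricci flat;
\item[b)] $\JJ$ is integrable on $\ZZ^{--}$ if and only if $g$ is
self-dual and Ricci flat;
\item[c)] $\JJ$ is integrable on $\ZZ^{+-}$ if and only if $g$ has
constant sectional curvature;
\item[d)] $\JJ$ is integrable on $\ZZ^{-+}$ if and only if $g$ has
constant sectional curvature.
\end{enumerate}
\end{theorem}

\subsection{Comparison with the proofs of Deschamps and Davidov}
The proof in \cite{Des} computes the Nijenhuis tensor of $\JJ$ block by
block, as Davidov and Mushkarov \cite{DM} had done for a twistor space
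defined without a metric. This leads to six curvature tensors, which are
analysed in bases of $\Lambda^\pm$ with the help of the theorem of
\cite{AHS}. Davidov \cite{Dav} reproved Theorem \ref{main} and extended
it to generalized metrics, again through the Nijenhuis tensor and
\cite{AHS}. For hyperk\"ahler metrics, integrability was studied with
pure spinors by Bredthauer \cite{Bre} and by Glover and Sawon \cite{GS}.

We keep the two-step plan of \cite{Des}, and our technical lemma is a
complex form of his Lemma A. The tools are also known. In classical
twistor theory, the tautological section and the description of
integrability by a curvature operator preserving an eigenspace are found
in O'Brian and Rawnsley \cite{OR}; see also Gindi \cite{Gin}. Writing the
Courant bracket in terms of a connection underlies Gualtieri's
generalized torsion \cite{Gua2}, which is applied to twistor spaces in
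\cite{Des2}. The criterion for constant curvature that we reprove in
Section \ref{end} goes back to \'E.~Cartan. The simplification comes from
two points: identity \eqref{key} replaces the whole Nijenhuis
computation, and the sum and intersection of $P_1$ and $P_2$ replace the
six tensors.

\section{Proof}

\subsection{Technical lemma}

\begin{technical}
The structure $\JJ$ is integrable on a component of $\ZZ$ if and only
if, at every point $(u_1,u_2)$ of that component,
\begin{equation}\tag{$*$}\label{star}
R(X,Y)\text{ preserves }P_1\text{ and }P_2
\quad\text{for all }X,Y\in P_1+P_2 .
\end{equation}
\end{technical}

\begin{proof}
Pull $\T M$ and $\nabla$ back to $\ZZ$. We regard $u$ as the
tautological endomorphism of $\pi^\star\T M$, with isotropic
$i$-eigenbundle $\ell$. By the definition of $\HH$, the vertical part of
a tangent vector $X$ of $\ZZ$ is $\nabla_Xu$.

For $a=X+\xi\in\T\ZZ\otimes\C$, write $\ul X=\pi_\star X$ and
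$\xi=\pi^\star\ul\xi+\xi^v$ with $\xi^v\in\V^\star\otimes\C$, and put
$\ul a=\ul X+\ul\xi$. Let $\V^{1,0}$ be the $i$-eigenbundle of $K$ and
let $\DD=(\HH\otimes\C)\oplus\V^{1,0}$. By the definition of $\JJ$, its
$i$-eigenbundle is
\[
L=\big\{\,a=X+\xi\ :\ X\in\DD,\quad \xi^v|_{\DD}=0,\quad
\ul a\in\ell\,\big\}.
\]

\smallskip\noindent
\emph{Step 1: the directions in which $\ell$ is parallel.} We claim that
\begin{equation}\label{parallel}
X\in\DD\iff\nabla_Xe\in\ell\text{ for every local section }e
\text{ of }\ell .
\end{equation}
Let $A=\nabla_Xu$. Differentiating $(u-i)e=0$ gives
$(u-i)\nabla_Xe=-Ae$. So the right side of \eqref{parallel} says that
$A$ vanishes on $\ell=\operatorname{im}(u+i)$, that is, $Au=-iA$. Since
$Au=-uA$, this is the condition $A\in\V^{1,0}$.

\smallskip\noindent
\emph{Step 2: the Courant bracket.} Let $a=X+\xi$, $b=Y+\eta$,
$c=U+\zeta$ be local sections of $L$. We have $\eta^v(U)=0$, and
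$\pi_\star[X,Y]=\nabla_X\ul Y-\nabla_Y\ul X$ because the Levi-Civita
connection has no torsion. Therefore
\begin{align*}
X\cdot\eta(U)&=(\nabla_X\ul\eta)(\ul U)+\ul\eta(\nabla_X\ul U),\\
\zeta([X,Y])&=\ul\zeta(\nabla_X\ul Y)-\ul\zeta(\nabla_Y\ul X)
+\zeta^v([X,Y]).
\end{align*}
Add these lines and sum cyclically, as in \eqref{courant}. The first
terms on the right add up to $2\langle\nabla_X\ul b,\ul c\rangle$, which
is zero by \eqref{parallel} since $\ell$ is isotropic. The second terms
cancel in the cyclic sum. What remains is
\begin{equation}\label{key}
2\langle[a,b],c\rangle=\cyc\zeta^v([X,Y]).
\end{equation}
Thus $\JJ$ is integrable as soon as $[X,Y]\in\DD$ for the vector parts
$X,Y$ of any two local sections of $L$. This condition is also
necessary, because $[X,Y]$ is the vector part of $[a,b]$.

\smallskip\noindent
\emph{Step 3: the curvature.} For such $X,Y$ and any local section $e$
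of $\ell$, \eqref{parallel} gives
\[
\nabla_{[X,Y]}e+R(\ul X,\ul Y)e=[\nabla_X,\nabla_Y]e\in\ell .
\]
By \eqref{parallel} again, $[X,Y]\in\DD$ if and only if
$R(\ul X,\ul Y)$ preserves $\ell$. The identifications $C^\pm\simeq TM$
are parallel, so by \eqref{ell} this means that $R(\ul X,\ul Y)$
preserves $P_1$ and $P_2$. Finally, the values of $\ul X$ and $\ul Y$ at
$u$ range over the projection of $\ell_u$ to $T_mM\otimes\C$, which is
$P_1+P_2$.
\end{proof}

\begin{remark}
The dimension of $P_1+P_2$ may jump. This causes no difficulty, since we
only took sections of the vector bundles $L$ and $\ell$. The lemma and
its proof are valid in every even dimension.
\end{remark}

\subsection{Proof of Theorem \ref{main}}\label{end}
Reversing the orientation exchanges a) with b) and c) with d), so we
prove a) and c).

\medskip\noindent
\textsc{Integrability on $\ZZ^{++}$.}
Assume \eqref{star} and apply it to $(J,-J)$, where $J\in Z^+$ is
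arbitrary. Here $P_1$ and $P_2$ are the two eigenspaces of $J$, and they
span $T_mM\otimes\C$. So every $R(X,Y)$ commutes with $J$. It therefore
commutes with all of $\Lambda^+$, and lies in $\Lambda^-$. Conversely, if
every $R(X,Y)$ lies in $\Lambda^-$, then it commutes with
$u_1,u_2\in\Lambda^+$, and \eqref{star} holds. By \eqref{asd}, this
proves a).

\medskip\noindent
\textsc{Integrability on $\ZZ^{+-}$.}
Assume \eqref{star}, and let $(e_1,\dots,e_4)$ be any orthonormal basis
of $T_mM$. The two complex structures given by $e_1\mapsto e_2$,
$e_3\mapsto\pm e_4$ induce opposite orientations. In the appropriate
order they form a point of $\ZZ^{+-}$, whose two planes are
\[
\operatorname{span}(e_1-ie_2,\ e_3-ie_4)
\quad\text{and}\quad
\operatorname{span}(e_1-ie_2,\ e_3+ie_4).
\]
Their sum contains $e_3$ and $e_4$, so $R(e_3,e_4)$ preserves their
intersection $\C(e_1-ie_2)$. Hence $g(R(e_3,e_4)e_1,e_3)=0$.

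As the basis was arbitrary, for each unit vector $X$ the symmetric form
$(Y,U)\mapsto g(R(X,Y)U,X)$ on $X^\perp$ vanishes on all orthogonal
pairs. It is therefore a multiple of $g$, and all planes containing $X$
have the same sectional curvature. Any two planes of $T_mM$ each share a
line with some third plane, so they too have the same sectional
curvature. By Schur's theorem, $g$ has constant sectional curvature.

Conversely, assume \eqref{const} and let $(u_1,u_2)\in\ZZ^{+-}$. Since
$u_1$ and $u_2$ commute, $u_2$ preserves $P_1$. It cannot act on $P_1$ as
$-i$, for then $u_2=-u_1\in Z^+$. So there is a nonzero vector
$n\in P_1\cap P_2$. Both planes are isotropic, so any $X,Y\in P_1+P_2$
are orthogonal to $n$, and \eqref{const} gives $R(X,Y)n=0$. The skew form
$g(R(X,Y)\,\cdot\,,\cdot)$ thus has a nonzero kernel on the
two-dimensional space $P_k$, and so vanishes on it. That is,
$R(X,Y)P_k\subset P_k^\perp=P_k$ for $k=1,2$, which is \eqref{star}.
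This proves c). \qed

\end{document}
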